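# Short proofs of the one-arm exponents of the high-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Engelenburg, Garban, Panis and Severo determined the critical one-arm probabilities of three percolation models attached to the high-dimensional Ising model. We give short proofs of all three results, including the marginal dimensions, using only classical inputs. We also show that the one-arm probability of the double random current is within a factor $4d$ of the Ising two-point function, in every dimension and at every temperature.

## 1. Results

Consider the nearest-neighbour Ising model on $\mathbb Z^d$, $d\ge2$, with free two-point function $G_\beta(x)=\langle\sigma_0\sigma_x\rangle_\beta$. Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. Write $\phi^0_{V,\beta}$, $\phi^1_{V,\beta}$ and $\phi_\beta$ for the free, wired and infinite-volume FK-Ising measures. Write $\mathbf P_\beta$ for the infinite-volume sourceless double random current. Set
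$$m_n=\phi^1_{\Lambda_n,\beta_c}[0\leftrightarrow\partial\Lambda_n],\qquad \theta_n=\phi_{\beta_c}[0\leftrightarrow\partial\Lambda_n],\qquad \pi_n=\mathbf P_{\beta_c}[0\leftrightarrow\partial\Lambda_n].$$
Constants $c,C>0$ depend only on $d$.

**Theorem 1.** The following hold for all $n\ge2$.

**(A)** In every dimension $d\ge2$, $m_n\ge c/n$. Moreover,
$$m_n\le \frac Cn\quad(d>4),\qquad m_n\le \frac{C(\log n)^{5/2}}n\quad(d=4).$$

**(B)** For $d\ge6$ there is an integer $\kappa=\kappa(d)$ with $\theta_n\ge\phi^0_{\Lambda_{\kappa n},\beta_c}[0\leftrightarrow\partial\Lambda_n]\ge c/n^2$. Moreover,
$$\theta_n\le \frac C{n^2}\quad(d>6),\qquad \theta_n\le \frac{C\log n}{n^2}\quad(d=6),$$
$$\theta_n\ge \frac c{n^{3/2}}\quad(d=5),\qquad \frac c{n\log n}\le\theta_n\le m_n\quad(d=4),\qquad \theta_n\ge \frac c{n^{5/4}}\quad(d=3).$$

**(C)** For $d>4$, $cn^{2-d}\le\pi_n\le Cn^{2-d}$. For $d=4$, $c(n\log n)^{-2}\le\pi_n\le Cn^{-2}$.

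Part (C) comes from a new inequality.

**Theorem 2.** For all $d$, all $\beta\ge0$ and all $n\ge1$,
$$G_\beta(2ne_1)\le\mathbf P_\beta[0\leftrightarrow\partial\Lambda_n]\le4d\,G_\beta(2ne_1).$$

### Previous work

Theorem 1 is due to van Engelenburg, Garban, Panis and Severo [EGPS], apart from three bounds that are weaker there:

- For $d=4$ they prove $\theta_n\ge cn^{-1}(\log n)^{-3/2}$.
- For $d=4$ they prove $cn^{-2}(\log n)^{-4}\le\pi_n\le Cn^{-2}\log n$.
- For $d=3$ they prove $\theta_n\ge n^{-5/4+o(1)}$, assuming that the exponent $\eta$ exists.

Earlier, Handa, Heydenreich and Sakai [HHS] showed that for $d>4$ the wired exponent is at most $1$ if it exists. Pei [Pe] has since obtained polynomial upper bounds on $m_n$ and $\theta_n$ for all $d\ge3$, with small exponents. Panis and Schapira [PS] gave a new proof for Bernoulli percolation. I know of no proof of the sharp Ising bounds other than [EGPS].

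### What is simpler

The proof in [EGPS] uses the backbone expansion and a coupling of currents with FK percolation. It imports the sharp-length and two-point theorems of Duminil-Copin and Panis [DP]. It also imports estimates of Camia–Jiang–Newman, Liu–Panis–Slade and Aizenman–Duminil-Copin. None of these is assumed here. They are replaced as follows.

1. Theorem 2 is one application of Cauchy–Schwarz (§4). It replaces a backbone exploration, the construction of a special set, and a second-moment argument.
2. The sharp-length bound follows by summing a reflection inequality over the position of the mirror (§5). The sum telescopes, so no gradient estimate is needed.
3. For (A), subadditivity of the magnetisation replaces the backbone lemmas and removes the magnetic field from the induction (§6).
4. For (B), one monotonicity property gives both the triangle and tree-graph bounds. The cases $d=6$ and $d>6$ have the same proof (§7). One computation gives all the lower bounds in (B) and (C) (§8).

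Several ideas are borrowed. The dyadic comparison with a slightly subcritical temperature, the lower bound in (A) and the moment method follow [EGPS]. Trading temperature for field goes back at least to [AF]. Section 7 is an infinitesimal form of the entropic method of [DM], which [EGPS] adapted to FK-Ising. Folded currents come from [ADTW]. Inequality (11) is from [DP] and is reproved below.

## 2. Notation and classical inputs

For finite $V\subset\mathbb Z^d$, let $E(V)$ be its set of edges and put
$$\sigma_{xy}=\sigma_x\sigma_y,\qquad H_V=\sum_{e\in E(V)}\sigma_e,\qquad Z_V=\mathbb E\big[e^{\beta H_V}\big],$$
where $\mathbb E$ averages over independent uniform signs. Let $G_V(x,y)=\langle\sigma_x\sigma_y\rangle_V$, taken to be $0$ unless $x,y\in V$. Write $G(x,y)=G_\beta(y-x)$ and $\chi=\chi(\beta)=\sum_xG_\beta(x)$.

Let $M(h)$ be the infinite-volume magnetisation at $\beta_c$ in the field $h$. The vertex set of the cluster of $x$ is $\mathcal C(x)$. Put $\delta=1$ if $d=4$ and $\delta=0$ otherwise.

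We use Griffiths' inequalities, the Edwards–Sokal coupling, and the Markov and monotonicity properties of FK measures freely; see [D]. In particular, $\theta_n\le m_n$, and $m_n$ is the magnetisation at $0$ when the spins on $\partial\Lambda_n$ are $+1$. The other inputs all date from before 1990.

**GHS inequality** [GHS]. For nonnegative couplings and fields,
$$\langle\sigma_0;\sigma_x\sigma_y\rangle\le\langle\sigma_0;\sigma_x\rangle\langle\sigma_y\rangle+\langle\sigma_0;\sigma_y\rangle\langle\sigma_x\rangle.\tag{1}$$
Equivalently, all second derivatives of $\langle\sigma_0\rangle$ in the fields are nonpositive. So the magnetisation is *subadditive* in nonnegative fields. A plus boundary condition is such a field.

**Simon–Lieb inequality** [Si, Li]; see [Pa, §1.3] for this formulation. On a finite graph with couplings $J\ge0$ and no field, for $S\ni0$,
$$\langle\sigma_0\sigma_z\rangle\le\mathbf 1_{z\in S}\langle\sigma_0\sigma_z\rangle_S+\sum_{x\in S,\,y\notin S}\langle\sigma_0\sigma_x\rangle_S\,J_{xy}\,\langle\sigma_y\sigma_z\rangle.\tag{2}$$
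As in [DT], we put $\varphi_\beta(S)=\beta\sum_{x\in S,\,y\notin S,\,x\sim y}G_S(0,x)$.

**Lebowitz' inequality** [Le]. In zero field, the four-point function is at most the sum, over the three pairings, of the products of two-point functions.

**Messager–Miracle-Solé (MMS) inequalities** [MM]. The sequence $G(ke_1)$, $k\ge0$, is nonincreasing, and $G(|x|_1e_1)\le G(x)\le G(|x|_\infty e_1)$.

**Infrared bound** [FSS, MM]. For $d\ge3$ and $p\in[-\pi,\pi]^d$,
$$G_{\beta_c}(x)\le C(1+|x|)^{2-d},\qquad 0\le\widehat G_\beta(p)\le \frac{C}{\beta|p|^2}\quad(\beta<\beta_c).\tag{3}$$
Hence $\sum_{x\in\Lambda_n}G_{\beta_c}(x)\le Cn^2$. This last bound is trivial for $d=2$.

**Thermodynamic bounds.** In every dimension, $\chi$ is finite and continuous on $[0,\beta_c)$ and diverges at $\beta_c$, and $M(h)\ge ch^{1/3}$ for $h\le1$ [A, ABF]. For $d\ge4$ and small $\varepsilon,h>0$,
$$\chi(\beta_c-\varepsilon)\le C\varepsilon^{-1}|\log\varepsilon|^\delta,\qquad M(h)\le Ch^{1/3}|\log h|^\delta.\tag{4}$$
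The first bound is from [A, AG] and the second from [AF]. Both are also inputs of [EGPS].

## 3. Two copies and their folding

For $K\subset V$ put $f_V(K)=Z_{V\setminus K}/Z_V$. Then
$$f_V(K)\le f_U(K)\qquad\text{for }K\subset U\subset V.\tag{5}$$
Indeed, give the edges meeting $K$ the coupling $s\in[0,\beta]$. Then $-\log f_V(K)=\int_0^\beta\sum_{e\cap K\ne\emptyset}\langle\sigma_e\rangle_{V,s}\,ds$, which increases with $V$ by Griffiths' inequalities.

### Two copies

Take two spin configurations $\sigma,\sigma'$, and let primes denote functions of $\sigma'$. With $g_e=e^{\beta(\sigma_e+\sigma'_e)}-1$,
$$e^{\beta(H_V+H_V')}=\sum_{\omega\subset E(V)}\ \prod_{e\in\omega}g_e.\tag{6}$$
Each $g_e$ is a power series in $\sigma_e,\sigma_e'$ with nonnegative coefficients. Expanding these series shows that $\mathbf P_V[\omega]=Z_V^{-2}\,\mathbb E\prod_{e\in\omega}g_e$ is the law of the open edges of the sourceless double current on $V$. As $V\uparrow\mathbb Z^d$ it converges to $\mathbf P_\beta$, which has the lattice symmetries [ADS].

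Two rules hold for every cluster $K$ of $\omega$. They are the switching lemma written in spin variables.

- **Flip.** The product $\prod_{e\in\omega}g_e$ is unchanged if $\sigma$, or $\sigma'$, is flipped on $K$.
- **Switch.** Where this product is nonzero, $\sigma_x\sigma_y=\sigma'_x\sigma'_y$ for all $x,y\in K$. This is because $g_e=0$ unless $\sigma_e=\sigma'_e$.

Define weights that do not depend on $V$:
$$w^{xy}(K)=\mathbf 1_{x,y\in K}\sum_{\substack{\eta\subset E(K)\\(K,\eta)\text{ connected}}}\mathbb E\Big[\sigma_x\sigma_y\prod_{e\in\eta}g_e\Big]\ \ge0.$$
If a cluster $K$ is fixed in (6), the sum over the edges not meeting $K$ is $e^{\beta(H_{V\setminus K}+H'_{V\setminus K})}$. Hence
$$\mathbf P_V[\mathcal C(0)=K]=w^{00}(K)f_V(K)^2.\tag{7}$$

### Folding

Let $R$ be the reflection in the hyperplane $\{x_1=k\}$, where $k\ge1$ is an integer. Let $V$ be finite with $RV=V$. Put $V_-=V\cap\{x_1<k\}$ and $V_0=V\cap\{x_1=k\}$.

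Now take $\sigma'=\sigma\circ R$. Then
$$e^{\beta H_V}=\sum_\omega\Theta_\omega,\qquad\Theta_\omega=e^{\beta H_{V_0}}\prod_{e\in\omega}g_e,$$
where $\omega$ ranges over subsets of the edges of $V$ that meet $V_-$. So $\mathbf Q_V[\omega]=\mathbb E[\Theta_\omega]/Z_V$ is a probability measure. Let $\mathcal S$ be the set of vertices of $V_-$ not connected to $V_0$ in $\omega$.

**Lemma 3.** For $y\in V_-\cup V_0$,
$$\mathbf Q_V[y\notin\mathcal S]=G_V(y,Ry).\tag{8}$$
If also $0,x\in V_-$, then
$$G_V(0,x)-G_V(0,Rx)=Z_V^{-1}\sum_{\omega:\,x\in\mathcal S}\mathbb E[\sigma_0\sigma_x\Theta_\omega]\tag{9}$$
$$=\sum_{K\subset V_-}w^{0x}(K)f_V(K\cup RK),\tag{10}$$
and
$$\mathbf Q_V\big[G_{\mathcal S}(0,x)\mathbf 1_{y\notin\mathcal S}\big]\le\big(G_V(0,x)-G_V(0,Rx)\big)\,G_V(y,Ry).\tag{11}$$

*Proof.* Let $u,v\in V_-\cup V_0$. If $v\notin\mathcal S$, the switch rule gives $\sigma_{Rv}\Theta_\omega=\sigma_v\Theta_\omega$, because $\sigma=\sigma'$ on $V_0$. If $v\in\mathcal S$, flipping the spins on the mirror image of its cluster gives $\mathbb E[\sigma_u\sigma_{Rv}\Theta_\omega]=0$. Thus
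$$G_V(u,Rv)=Z_V^{-1}\sum_{\omega:\,v\notin\mathcal S}\mathbb E[\sigma_u\sigma_v\Theta_\omega].$$
This proves (8) and (9).

For (10), fix $K=\mathcal C(x)$ in (9). By the flip rule, only $K\ni0$ contributes. The remaining factors sum to $e^{\beta H_{V\setminus(K\cup RK)}}$.

For (11), restrict the sum (9) to $y\notin\mathcal S$ and evaluate it in two ways.

First fix $\mathcal S=S$ and sum over the edges inside $S$. This gives $e^{\beta(H_S+H_S')}$ times a function of the spins outside $S\cup RS$. Inserting $\sigma_0\sigma_x$ therefore multiplies the weight of $S$ by $G_S(0,x)$. We obtain the left side of (11).

Next fix $K=\mathcal C(x)$ instead. The $K$-th term of (10) is then multiplied by $\mathbf 1_{y\notin K}\,\mathbf Q_{V\setminus(K\cup RK)}[y\notin\mathcal S]$. By (8) and Griffiths' inequalities, this factor is at most $G_V(y,Ry)$. ∎

## 4. The double current: proof of Theorem 2

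Take $k=n$ and a box $V=RV$ containing $\Lambda_n$. Put
$$p=\mathbf P_V[\mathcal C(0)\subset V_-],\qquad q=G_V(0,2ne_1).$$
For $K\subset V_-$, symmetry gives $f_V(K\cup RK)=f_V(K)f_{V\setminus RK}(K)$. Since $V_-\subset V\setminus RK\subset V$, (5) yields
$$f_V(K)^2\le f_V(K\cup RK)\le f_V(K)f_{V_-}(K).$$
Multiply by $w^{00}(K)$ and sum over $K\subset V_-$. By (7), by (10) with $x=0$, and by Cauchy–Schwarz,
$$p\le1-q\le\sqrt p\,\Big(\sum_{K\subset V_-}w^{00}(K)f_{V_-}(K)^2\Big)^{1/2}=\sqrt p.$$
The last sum equals $1$ by (7) applied to $V_-$. Hence
$$q\le\mathbf P_V[\mathcal C(0)\not\subset V_-]\le1-(1-q)^2\le2q.$$

The event $\{\mathcal C(0)\not\subset V_-\}$ implies $0\leftrightarrow\partial\Lambda_n$. It is implied by a connection inside $\Lambda_n$ from $0$ to the face $\{x_1=n\}$. Both of these events are local. Let $V\uparrow\mathbb Z^d$, and for the upper bound sum over the $2d$ faces. ∎

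Together with (3), this proves the upper bounds in (C).

## 5. A contracting set

For $\beta<\beta_c$, put $a_j=G_\beta(2je_1)$ and $D=\sum_{j\ge0}(j+1)a_j$.

**Proposition 4.** There is $C_0=C_0(d)$ such that, if $\beta<\beta_c$ and $n^2\ge C_0\chi D$, then some set $S$ with $0\in S\subset\Lambda_{n-1}$ has $\varphi_\beta(S)\le1/16$.

*Proof.* Let $\psi(k)$ be the infimum of $\min\{1,\varphi_\beta(S)\}$ over finite sets $S$ with $0\in S\subset\{x_1<k\}$. It is nonincreasing in $k$.

Every realisation of $\mathcal S$ satisfies $\psi(k)\le\mathbf 1_{0\notin\mathcal S}+\varphi_\beta(\mathcal S)$. Take expectations, use (8) and (11), and let $V\uparrow\mathbb Z^d$. Since $\chi<\infty$, dominated convergence applies and the edges leaving $V$ contribute $o(1)$. We get
$$\psi(k)\le a_k+\beta\sum_{x:\,x_1<k}\ \sum_{y\sim x}\big(G(x)-G(Rx)\big)G(y,Ry).$$
The differences are nonnegative by (10). If $x_1=k-j$, then $G(y,Ry)\le a_{j-1}$ by MMS. Writing $\gamma(i)=\sum_{x:\,x_1=i}G(x)$, we obtain
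$$\psi(k)\le a_k+2d\beta\sum_{j\ge1}a_{j-1}\big(\gamma(k-j)-\gamma(k+j)\big).$$

Multiply by $k$ and sum over $1\le k\le n$. In $\sum_{k=1}^nk\big(\gamma(k-j)-\gamma(k+j)\big)$, the coefficient of $\gamma(i)$ is
$$(i+j)\mathbf 1_{1\le i+j\le n}-(i-j)\mathbf 1_{1\le i-j\le n}\le2j.$$
Since $\sum_i\gamma(i)=\chi\ge1$,
$$\frac{n^2}2\,\psi(n)\le\sum_{k=1}^nk\,\psi(k)\le(1+4d\beta_c)\chi D.$$

For large $C_0$ this gives $\psi(n)<1/(32d)$. By symmetry, each of the $2d$ half-spaces $\{\pm x_i<n\}$ contains a finite set $S\ni0$ with $\varphi_\beta(S)<1/(32d)$. Their intersection is the required set, because Griffiths' inequalities give $\varphi_\beta(S\cap S')\le\varphi_\beta(S)+\varphi_\beta(S')$. ∎

By MMS, $a_j\,|\{x:|x|_1\le2j\}|\le\chi$. With (3), this gives $a_j\le C\min\{j^{2-d},\chi j^{-d}\}$ for $j\ge1$. Therefore
$$D\le C\quad(d>4),\qquad D\le C\log(2\chi)\quad(d=4),\qquad D\le C\sqrt\chi\quad(d=3).\tag{12}$$

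For $d\ge4$ and a constant $B\ge1$, set
$$\varepsilon_n=B(\log n)^{2\delta}/n^2,\qquad\beta_n=\beta_c-\varepsilon_n.$$
By (4) and (12), $\chi D\le Cn^2/B$ at $\beta_n$ for large $n$. We fix $B$ large enough that, for all large $n$,
$$\text{there is }S_n\text{ with }0\in S_n\subset\Lambda_{n-1}\text{ and }\varphi_{\beta_n}(S_n)\le1/16.\tag{13}$$

Both remaining upper bounds end with the same observation. For a nonnegative nonincreasing sequence $(x_n)$ and $\alpha\ge0$,
$$x_{2n}\le\frac{x_n}4+\frac{C(\log n)^\alpha}n\ \text{ for large }n\quad\Longrightarrow\quad x_n\le \frac{C'(\log n)^\alpha}n\ \text{ for }n\ge2.\tag{14}$$
Indeed, $y_n=nx_n/(\log n)^\alpha$ satisfies $y_{2n}\le y_n/2+2C$, so it is bounded along powers of $2$. Monotonicity of $(x_n)$ covers the other $n$.

## 6. The wired measure: proof of (A)

**Upper bound.** Let $d\ge4$, let $n$ be large, and write $\varepsilon=\varepsilon_n$. For a constant $A\ge1$, put
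$$a=\max\big\{m_n,\ A\varepsilon^{1/2}(\log n)^{3\delta/2}\big\},\qquad h=4d\varepsilon a.$$
Then $n^{-3}\le h=o(1)$, so (4) gives
$$M(h)/a\le C(\varepsilon/a^2)^{1/3}(\log n)^\delta\le CA^{-2/3}.$$
Fix $A$ so that $M(h)\le a/8$.

For $t\in[0,1]$, let $\langle\cdot\rangle_t$ be the Ising measure on $\Lambda_{2n}$ with plus spins on $\partial\Lambda_{2n}$ and field $th$ on $\Lambda_n$. Its couplings are $\beta_c-t\varepsilon$ on $E(\Lambda_n)$ and $\beta_c$ elsewhere.

At a vertex $y\in\Lambda_n$, the boundary alone produces magnetisation at most $m_n$, since $y+\Lambda_n\subset\Lambda_{2n}$. The field alone produces at most $M(h)$. By subadditivity, $\langle\sigma_y\rangle_t\le2a$. So (1) gives
$$\frac d{dt}\langle\sigma_0\rangle_t=h\sum_{x\in\Lambda_n}\langle\sigma_0;\sigma_x\rangle_t-\varepsilon\sum_{xy\in E(\Lambda_n)}\langle\sigma_0;\sigma_x\sigma_y\rangle_t\ge(h-4d\varepsilon a)\sum_{x\in\Lambda_n}\langle\sigma_0;\sigma_x\rangle_t=0.$$

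At $t=1$, the boundary alone produces magnetisation at most $\varphi_{\beta_n}(S_n)\,m_n\le m_n/16$ at the origin. This is (2), with $S=S_n$ and with $\partial\Lambda_{2n}$ merged into one vertex $z$. Using subadditivity again,
$$m_{2n}=\langle\sigma_0\rangle_{t=0}\le\langle\sigma_0\rangle_{t=1}\le\frac{m_n}{16}+M(h)\le\frac a4\le\frac{m_n}4+\frac{C(\log n)^{5\delta/2}}n.$$
Now apply (14).

**Lower bound.** Let $d\ge2$. Imposing plus spins on $\partial\Lambda_n$ increases the magnetisation. By subadditivity and concavity in the field, for $h\le1$,
$$ch^{1/3}\le M(h)\le m_n+h\sum_{x\in\Lambda_n}G_{\beta_c}(x)\le m_n+Chn^2.$$
Taking $h=(s/n)^3$ gives $m_n\ge(cs-Cs^3)/n$. Choose $s>0$ small. ∎

## 7. The infinite-volume FK measure: upper bounds in (B)

For $\beta<\beta_c$, let $\nabla=\int_{[-\pi,\pi]^d}\widehat G(p)^3\,\frac{dp}{(2\pi)^d}\ge1$ be the triangle diagram. Let $\mathcal V(V)=\partial_\beta^2\log Z_V$ be the variance of $H_V$.

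**Lemma 5.** For $T\subset V$ and $\beta<\beta_c$,
$$G_V(x,y)-G_{V\setminus T}(x,y)\le\sum_{v\in T}G(x,v)G(v,y),\tag{15}$$
$$\mathcal V(V)-\mathcal V(V\setminus T)\le4d^2\,\nabla\,|T|.\tag{16}$$

*Proof.* Multiply (6) by $\sigma_x\sigma_v\sigma'_v\sigma'_y$, average, and fix $K=\mathcal C(v)$. The flip rule forces $x,y\in K$. The switch rule then turns the inserted factor into $\sigma_x\sigma_y$. Hence
$$G_V(x,v)G_V(v,y)=\sum_{K:\,v\in K\subset V}w^{xy}(K)f_V(K)^2.\tag{17}$$
With $v=x$, this reads $G_V(x,y)=\sum_Kw^{xy}(K)f_V(K)^2$. By (5), the terms with $K\cap T=\emptyset$ sum to at most $G_{V\setminus T}(x,y)$. Bounding the other terms by (17) proves (15).

Next multiply (6) by $(\sigma_x\sigma_y-\sigma_x'\sigma_y')\sigma_u\sigma_z$, average, and fix $K=\mathcal C(x)$. The switch rule removes the terms with $y\in K$. When $y\notin K$, the flip rule removes the primed term and forces exactly one of $u,z$ to lie in $K$. Thus
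$$\langle\sigma_x\sigma_y;\sigma_u\sigma_z\rangle_V=N_V(xu|yz)+N_V(xz|yu),$$
where
$$N_V(xu|yz)=\sum_{K\subset V}w^{xu}(K)f_V(K)^2G_{V\setminus K}(y,z)=\sum_{\substack{K,L\subset V\\K\cap L=\emptyset}}w^{xu}(K)w^{yz}(L)f_V(K\cup L)^2.$$

By (5), the terms in which $K\cup L$ avoids $T$ sum to at most $N_{V\setminus T}(xu|yz)$. For $v\in T$, the terms with $v\in K$ sum to at most $G(x,v)G(v,u)G(y,z)$, by the first expression and (17). The case $v\in L$ is symmetric.

Now $\mathcal V(V)=\frac12\sum_{x\sim y,\,u\sim z}N_V(xu|yz)$, summed over ordered pairs of neighbours. So the left side of (16) is at most
$$|T|\sum_{x\sim y,\,u\sim z}G(0,x)G(y,z)G(u,0)=|T|\int\widehat G(p)^3\Big(2\sum_i\cos p_i\Big)^2\frac{dp}{(2\pi)^d}\le4d^2\,\nabla\,|T|.\qquad∎$$

Let $d\ge6$, let $n$ be large, and fix a box $V\supset\Lambda_{2n}$. Put $F(\beta)=\phi^0_{V,\beta}[0\leftrightarrow\partial\Lambda_{2n}]$.

**Step 1: contraction at $\beta_n$.** List $\partial\Lambda_{2n}$ as $b_1,b_2,\dots$, and let $U_i=V\setminus\bigcup_{j<i}\mathcal C(b_j)$. Decompose according to the first $b_i$ connected to $x$. The Markov property gives
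$$\phi^0_{V,\beta}[x\leftrightarrow\partial\Lambda_{2n}]=\sum_i\phi^0_{V,\beta}\big[G_{U_i}(x,b_i)\big].$$
Take $\beta=\beta_n$, and apply (2) with the set $S_n\cap U_i$ in each $U_i$ that contains $0$. Using $G_{S_n\cap U_i}\le G_{S_n}$ and summing over $i$, we get
$$F(\beta_n)\le\varphi_{\beta_n}(S_n)\max_{y\in\Lambda_n}\phi^0_{V,\beta_n}[y\leftrightarrow\partial\Lambda_{2n}]\le\theta_n/16.\tag{18}$$

**Step 2: return to $\beta_c$.** The cluster of $0$ has vertex set $K$ and open edge set $\eta$ with probability
$$P_\beta(K,\eta)=2^{1-|K|}\,e^{-\beta b(K)}\,(e^{2\beta}-1)^{|\eta|}\,f_V(K),$$
where $b(K)$ counts the edges of $V$ that meet $K$. For $\beta\in[\beta_c/2,\beta_c)$, (16) and $|\eta|\le d|K|$ give
$$-\partial_\beta^2\log P_\beta(K,\eta)=\frac{|\eta|}{\sinh^2\beta}+\mathcal V(V)-\mathcal V(V\setminus K)\le C\,\nabla\,|K|.$$
Since $\sum P_\beta=1$ and $\sum|K|P_\beta\le\chi$, the Fisher information of the cluster satisfies
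$$I:=\sum P_\beta\,(\partial_\beta\log P_\beta)^2=-\sum P_\beta\,\partial_\beta^2\log P_\beta\le C\,\nabla\chi.$$
The event $0\leftrightarrow\partial\Lambda_{2n}$ depends only on this cluster. Cauchy–Schwarz therefore gives $F'\le\sqrt{FI}$, so $(\sqrt F)'\le C\sqrt{\nabla\chi}$.

By (3), $\widehat G(p)\le\min\{\chi,C|p|^{-2}\}$. Hence $\nabla\le C(\log2\chi)^{\tau}$, where $\tau=1$ if $d=6$ and $\tau=0$ if $d>6$. Integrate from $\beta_n$ to $\beta_c$ using (4) and (18), and let $V\uparrow\mathbb Z^d$:
$$\sqrt{\theta_{2n}}\le\frac{\sqrt{\theta_n}}4+C\int_0^{\varepsilon_n}\frac{|\log s|^{\tau/2}}{\sqrt s}\,ds\le\frac{\sqrt{\theta_n}}4+\frac{C(\log n)^{\tau/2}}n.$$
By (14), $\theta_n\le C(\log n)^\tau/n^2$. ∎

## 8. The lower bounds in (B) and (C)

Let $d\ge3$. Fix a constant $A$ with $\sum_{x\in\Lambda_n}G_{\beta_c}(x)\le An^2/4$ for all $n\ge1$. Given $n\ge2$, choose $\beta<\beta_c$ with $\chi=An^2$, and put $N=\lceil\sqrt{C_0\chi D}\,\rceil$. By (12),
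$$N\le Cn\quad(d>4),\qquad N\le Cn\sqrt{\log n}\quad(d=4),\qquad N\le Cn^{3/2}\quad(d=3).\tag{19}$$
Write $\phi=\phi^0_{\Lambda_N,\beta}$ and $X=|\mathcal C(0)\setminus\Lambda_n|$.

*First moment.* Take $S\subset\Lambda_N$ from Proposition 4. Pass to infinite volume in (2) and sum over $z$. This gives $\chi\le\sum_zG_S(0,z)+\chi/16$. Therefore
$$\phi[X]\ge\tfrac{15}{16}\chi-\tfrac14\chi\ge\chi/2.\tag{20}$$

*Second moment.* Conditioning on $\mathcal C(y)$ and using (15) gives the analogue of the tree-graph inequality of [AN]:
$$\phi[x,y\in\mathcal C(0)]=\phi\big[G_{\Lambda_N}(0,x)-G_{\Lambda_N\setminus\mathcal C(y)}(0,x)\big]\le\sum_vG(0,v)G(v,x)G(v,y).$$
So $\phi[X^2]\le\chi^3$.

*Third moment.* By the Edwards–Sokal coupling, $\phi[x,y,z\in\mathcal C(0)]\le\langle\sigma_0\sigma_x\sigma_y\sigma_z\rangle_{\Lambda_N}$. Lebowitz' inequality then gives $\phi[X^3]\le3\chi^2|\Lambda_N|$.

By monotonicity in $\beta$ and Hölder's inequality,
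$$\phi^0_{\Lambda_N,\beta_c}[0\leftrightarrow\partial\Lambda_n]\ge\phi[X>0]\ge\max\left\{\frac{\phi[X]^2}{\phi[X^2]},\frac{\phi[X]^{3/2}}{\phi[X^3]^{1/2}}\right\}\ge c\max\left\{\frac1{n^2},\frac n{N^{d/2}}\right\}.$$
With (19) and monotonicity in the volume, this gives every lower bound in (B).

Finally, MMS gives $G(x)\le G(ne_1)$ for $x\notin\Lambda_n$. So (20) implies $G_{\beta_c}(ne_1)\ge cn^2/N^d$. By (19), this is at least $cn^{2-d}$ for $d>4$, and at least $c(n\log n)^{-2}$ for $d=4$. Apply this with $2n$ in place of $n$ and use Theorem 2. The lower bounds in (C) follow, which completes the proof of Theorem 1. ∎
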